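\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{reduction}{Preprocessing Rule}
\newtheorem{brule}{B}

\newcommand{\vclp}{\textsc{Vertex Cover above LP}}
\newcommand{\sur}{\mathbf{surplus}}
\newcommand{\B}[1]{\textbf{B}\ref{#1}}

\title{A Simpler Algorithm for Vertex Cover above LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokshtanov, Narayanaswamy, Raman, Ramanujan and Saurabh proved that one can
decide whether a graph $G$ has a vertex cover of size at most $k$ in time
$O^*(2.3146^{k-vc^*(G)})$, where $vc^*(G)$ is the optimum of the linear
programming (LP) relaxation and $O^*$ hides polynomial factors. We give a short,
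self-contained proof of this theorem. Most of the original proof concerns
$3$-regular graphs, on which it follows the algorithm through several rounds of
branching and preprocessing. We treat these graphs in one step, by a three-way
branching around an edge, and obtain every drop in the measure by counting
deleted vertices. Since a $3$-regular graph has an even number of vertices, the
same algorithm turns out to run in time $O^*(2.2696^{k-vc^*(G)})$.

\medskip\noindent
\textbf{Topics:} Parameterized algorithms, branching, linear programming.
\end{abstract}

\section{Introduction and Motivation}

This paper is about \textsc{Vertex Cover} when the solution sought is only a
little larger than the LP lower bound. A \emph{vertex cover} of a graph $G$ is a
set of vertices meeting all edges, and $vc(G)$ is the least size of one. A
\emph{fractional cover} is a function $f\colon V(G)\to[0,1]$ with
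$f(u)+f(v)\ge1$ for each edge $uv$. Its weight is $\sum_v f(v)$, and $vc^*(G)$
is the least weight of a fractional cover. As $vc^*(G)\le vc(G)$, the following
question is of interest only when its parameter is nonnegative.

\begin{center}
\fbox{\begin{minipage}{.85\textwidth}
\vclp\\[6pt]
\begin{tabular}{rl}
\textit{Instance:} & A graph $G$ and an integer $k$.\\
\textit{Parameter:} & $\mu=k-vc^*(G)$.\\
\textit{Problem:} & Is $vc(G)\le k$?
\end{tabular}
\end{minipage}}
\end{center}

An algorithm for this problem also solves \textsc{Above Guarantee Vertex Cover}
(\textsc{agvc}), where the parameter $\ell$ is $k$ minus the size of a maximum
matching. Through \textsc{agvc} it solves \textsc{Almost $2$-SAT} and
\textsc{Odd Cycle Transversal}. The work of Razgon and O'Sullivan~\cite{RO} gave
an $O^*(15^\ell)$ algorithm for \textsc{agvc}. Raman et al.~\cite{RRS} lowered
the base to $9$, and Cygan et al.~\cite{CPPW} lowered it to $4$ by measuring
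progress against an LP optimum. For \vclp\ itself, Narayanaswamy et
al.~\cite{NRRS} obtained $O^*(2.6181^\mu)$. The main theorem of Lokshtanov et
al.~\cite{LNRRS} improves this to $O^*(2.3146^\mu)$, a bound that Harris and
Narayanaswamy~\cite{HN} use as a black box in their algorithm for the parameter
$k$. We know of no other proof of it.

The last improvement takes considerable work. The algorithm of~\cite{LNRRS} has
three preprocessing rules and six branching rules. On a $3$-regular graph it
branches on a vertex, which is too expensive by itself, and the loss has to be
recovered in the next two levels of the recursion. The proof must therefore
describe all that preprocessing can do after a vertex is deleted, exclude cycles
of length up to six, and show that certain new vertices of degree four survive
further branching and preprocessing.

\medskip\noindent
\textbf{Our Results and Methodology.}
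In Section~\ref{sec:algo} we prove the $O^*(2.3146^\mu)$ bound with two
preprocessing rules and four branching rules. Each rule is analyzed alone,
without reference to what the algorithm does next. The only result we assume is
that a half-integral LP optimum can be computed in polynomial time.

The idea for $3$-regular graphs is as follows. For an edge $uv$, some minimum
vertex cover omits $u$, or omits $v$, or omits the whole set $S$ of their other
neighbors. In the absence of short cycles this is a good three-way branching,
unless the LP of the third branch forces a further vertex $x$ out of the cover.
In that case some minimum vertex cover omits $u$, $v$ or $x$, and this too is a
good branching. A short cycle supplies such a triple directly.
Section~\ref{sec:parity}, which is not needed for the main theorem, adds a parity
observation that lowers the base to $2.2696$.

Several ingredients come from earlier work. The measure, its analysis through
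surplus, and rule \B{b:degree} are from~\cite{NRRS,LNRRS}. The choice of vertices
next to a $5$-cycle in Lemma~\ref{lem:structure} follows the girth argument
of~\cite{LNRRS}. Lemma~\ref{lem:nt} and Preprocessing Rule~\ref{r:nt} are a form
of the theorem of Nemhauser and Trotter~\cite{NT75}. Preprocessing
Rule~\ref{r:edge} uses the ``alternative'' reduction of Xiao and
Nagamochi~\cite{XN13}, a special case of which is used with the LP measure
in~\cite{HN}. Rule \B{b:block} is a variant of the ``blocker'' rule of~\cite{HN},
which also suggested the use of $x$ above; formula~\eqref{eq:lp} and the count in
Lemma~\ref{lem:branch}(c) appear there as well. The exchange in
Lemma~\ref{lem:edge} is standard, and arguing about \emph{all} optimal solutions
as we do there is in the spirit of the confining sets of~\cite{XN13}. Our
contribution is the one-step treatment of $3$-regular graphs, and the parity
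observation.

\section{Preliminaries}

Graphs are finite and simple. For a vertex set $X$, let $N(X)$ be the set of
vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We write
$v$ for $\{v\}$ when convenient. For an independent set $Z$, put
$\sur(Z)=|N(Z)|-|Z|$.

\begin{define}
A graph $H$ is \emph{expanding} if all its nonempty independent sets have
positive surplus, and \emph{tight} if $vc^*(H)=|V(H)|/2$. (The graph without
vertices is both.) A vertex or a set of vertices is \emph{avoidable} in $H$ if
some minimum vertex cover of $H$ is disjoint from it.
\end{define}

We use the following classical fact~\cite{NT74,NT75}: \emph{every graph has a
minimum weight fractional cover with values in $\{0,\frac12,1\}$, and one can be
computed in polynomial time.}

For an independent set $Z$ of $H$, the function that is $0$ on $Z$, $1$ on $N(Z)$
and $\frac12$ elsewhere is a fractional cover of weight
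$\frac12(|V(H)|+\sur(Z))$. Conversely, the zero set $Z$ of a half-integral
fractional cover is independent, and that cover is pointwise at least this
function. Hence
\begin{equation}\label{eq:lp}
2\,vc^*(H)=|V(H)|+\min_Z\,\sur(Z),
\end{equation}
where $Z$ ranges over all independent sets, including the empty one, and a
minimizing $Z$ can be found in polynomial time. Deleting a vertex lowers the
surplus of any remaining independent set by at most one, so~\eqref{eq:lp} shows
that
\begin{equation}\label{eq:tight}
\text{an expanding graph is tight, and stays tight when one vertex is deleted.}
\end{equation}

\begin{lemma}\label{lem:nt}
In polynomial time we can test whether a graph $H$ is expanding and, if it is
not, find a nonempty avoidable set $Z$ with $\sur(Z)\le0$.
\end{lemma}

\begin{proof}
The independent sets containing a vertex $z$ are the sets $\{z\}\cup W$ with $W$
independent in $H\setminus N[z]$. The surplus of such a set is $\deg(z)-1$ plus
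the surplus of $W$ in $H\setminus N[z]$. By minimizing the latter for each $z$,
we find a nonempty independent set $Z$ of least surplus. If $\sur(Z)>0$, then $H$
is expanding.

Otherwise $\sur(Z)\le\sur(W)$ for every $W\subseteq Z$, including $W=\emptyset$.
Take a minimum vertex cover $C$ and let $W=Z\setminus C$. Then
$N(W)\subseteq C\cap N(Z)$, so the vertex cover $(C\setminus Z)\cup N(Z)$ has
size at most
\[
|C|-(|Z|-|W|)+(|N(Z)|-|N(W)|)\le|C|.
\]
Thus $Z$ is avoidable.
\end{proof}

To work with integers, we take $m=2\mu=2(k-vc^*(G))$ as the \emph{measure} of an
instance $(G,k)$. A rule has \emph{branching vector} $(d_1,\dots,d_p)$ if the
measure drops by at least $d_i$ in its $i$th branch.

All our branches have the same form. Let $X$ be an independent set and let $Y$ be
a vertex set disjoint from $N[X]$. The \emph{branch} $[X,Y]$ keeps $X$ out of the
cover and puts $Y$ into it. Formally, it is the instance
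\[
G'=G\setminus(N[X]\cup Y),\qquad k'=k-|N(X)|-|Y|.
\]
We call it \emph{safe} if some minimum vertex cover of $G$ is disjoint from $X$
and contains $Y$.

\begin{lemma}\label{lem:branch}
Let $(G',k')$ be the branch $[X,Y]$ of $(G,k)$.
\begin{enumerate}
\item[(a)] If $vc(G')\le k'$ then $vc(G)\le k$. The converse holds if the branch
is safe.
\item[(b)] If the branch is safe, every vertex avoidable in $G'$ is avoidable in
$G$.
\item[(c)] The measure does not increase. If $G$ and $G'$ are tight, it drops by
$\sur(X)+|Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex covers of $G$ that are disjoint from $X$ and contain $Y$ are exactly
the sets $N(X)\cup Y\cup C'$ with $C'$ a vertex cover of $G'$. If the branch is
safe, every minimum $C'$ therefore gives a minimum vertex cover of $G$. This
proves (a) and (b). A fractional cover of $G'$ extends to $G$ by $0$ on $X$ and
$1$ on $N(X)\cup Y$, so $vc^*(G)\le vc^*(G')+k-k'$ and the measure does not
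increase. If both graphs are tight, the drop is
$2(|N(X)|+|Y|)-(|X|+|N(X)|+|Y|)=\sur(X)+|Y|$.
\end{proof}

By (a), a rule is correct as soon as one of its branches is safe. The algorithm
does not need to know which one.

\section{A Simple Algorithm for \vclp}\label{sec:algo}

Given $(G,k)$, the algorithm answers \textsc{no} if $m<0$, and solves the
instance by brute force if $G$ has at most six vertices. Otherwise it uses the
first applicable rule below, recurses on the resulting instances, and answers
\textsc{yes} if and only if one of the recursive calls does.

\subsection{Preprocessing}

\begin{reduction}\label{r:nt}
If $G$ is not expanding, take the set $Z$ given by Lemma~\ref{lem:nt} and pass to
$[Z,\emptyset]$.
\end{reduction}

Suppose next that $G$ is expanding but some $G\setminus v$ is not.
Lemma~\ref{lem:nt} gives a nonempty set $Z$ that is avoidable in $G\setminus v$
and has surplus at most $0$ there. Its surplus in $G$ is positive, so $v$ has a
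neighbor $u\in Z$. Now \emph{$u$ or $v$ is avoidable in $G$}: if $v$ is not, then
$[\emptyset,v]$ is safe, and Lemma~\ref{lem:branch}(b) applies to $u$.

\begin{reduction}\label{r:edge}
If some $G\setminus v$ is not expanding, find $u$ as above. If $u$ and $v$ have a
common neighbor $w$, pass to $[\emptyset,w]$. Otherwise delete $u$ and $v$, add
all missing edges between $A=N(u)\setminus v$ and $B=N(v)\setminus u$, and
decrease $k$ by $1$.
\end{reduction}

\begin{lemma}\label{lem:prep}
Each preprocessing rule yields an equivalent instance of no larger measure.
\end{lemma}

\begin{proof}
The branch $[Z,\emptyset]$ is safe because $Z$ is avoidable, and $[\emptyset,w]$
is safe because $w$ has an avoidable neighbor. Lemma~\ref{lem:branch} settles
these two cases.

Let $G'$ be the graph built in the remaining case. The sets $A$ and $B$ are
disjoint, and they are nonempty since $G$ is expanding. Some minimum vertex cover
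$C$ of $G$ omits $u$ or $v$, and so contains $A\cup\{v\}$ or $B\cup\{u\}$. Then
$C\setminus\{u,v\}$ covers $G'$, whence $vc(G')\le vc(G)-1$.

Conversely, let $f$ be a fractional cover of $G'$. Choose $a\in A$ with $f(a)$
least, and set $f(u)=1-f(a)$ and $f(v)=f(a)$. This covers $uv$ and, by the choice
of $a$, all edges from $u$ to $A$. It covers each edge $vb$ with $b\in B$ because
$ab$ is an edge of $G'$. The weight grows by $1$, and an integral $f$ stays
integral. Hence $vc(G)=vc(G')+1$ and $vc^*(G)\le vc^*(G')+1$, as required.
\end{proof}

\subsection{Branching}

From now on $G$ and all graphs $G\setminus v$ are expanding. Degrees in an
expanding graph are at least $2$. So every vertex of $G$ has a neighbor $v$ and
two more neighbors in $G\setminus v$; that is, $G$ has minimum degree at least
$3$.

\begin{brule}\label{b:block}
If some $G\setminus N[v]$ is not expanding, use Lemma~\ref{lem:nt} to find a
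vertex $x$ avoidable in $G\setminus N[v]$. Take two neighbors $y,z$ of $x$ in
$G$, and branch into $[\emptyset,\{y,z\}]$ and $[\emptyset,\{v,x\}]$.
\end{brule}

If $x$ is avoidable in $G$, the first branch is safe. If it is not, then neither
is $v$, by Lemma~\ref{lem:branch}(b) applied to $[v,\emptyset]$, and the second
branch is safe. The two new graphs are tight, by~\eqref{eq:tight} applied to
$G\setminus y$ and $G\setminus v$. Lemma~\ref{lem:branch}(c) gives the branching
vector $(2,2)$.

From now on all graphs $G\setminus N[v]$ are expanding as well.

\begin{brule}\label{b:degree}
If some vertex $v$ has degree at least $4$, branch into $[\emptyset,v]$ and
$[v,\emptyset]$.
\end{brule}

One of these branches is safe, and both new graphs are tight. The drops are $1$
and $\deg(v)-1$, so the branching vector is $(1,3)$.

\subsection{The Final Branching Step}

If the algorithm has not stopped and none of the rules so far applies, we call
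$G$ \emph{irreducible}. Such a graph is $3$-regular, has more than six vertices,
and is expanding, as is every $G\setminus N[v]$. For an edge $uv$, write
$S_{uv}=N(\{u,v\})$.

\begin{lemma}\label{lem:edge}
Let $uv$ be an edge of a $3$-regular graph. If neither $u$ nor $v$ is avoidable,
then every minimum vertex cover is disjoint from $S_{uv}$.
\end{lemma}

\begin{proof}
A minimum vertex cover $C$ contains $u$ and $v$. Suppose it also contains some
$a\in S_{uv}$, say with $N(u)=\{v,a,b\}$. Then $(C\setminus u)\cup\{b\}$ is a
vertex cover of size at most $|C|$ that omits $u$, a contradiction.
\end{proof}

\begin{define}
We call $(u,v,x)$ a \emph{good triple} if $uv$ is an edge, $x\notin N[\{u,v\}]$,
and at least one of $u,v,x$ is avoidable in $G$.
\end{define}

\begin{lemma}\label{lem:structure}
In an irreducible graph $G$ we can find, in polynomial time, either
\begin{enumerate}
\item[(i)] a good triple, or
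\item[(ii)] an edge $uv$ such that $S_{uv}$ is an independent set of surplus $6$
and $G\setminus N[S_{uv}]$ is expanding.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a shortest cycle of $G$.

\smallskip\noindent
\textbf{Case 1: It has length $3$ or $4$.}
Let $uv$ be an edge leaving the triangle, or an edge of the $4$-cycle. Then
$S_{uv}$ contains two adjacent vertices, so every vertex cover meets it. By
Lemma~\ref{lem:edge}, $u$ or $v$ is avoidable. Since $|N[\{u,v\}]|\le6$, there is
a vertex $x$ outside this set, and $(u,v,x)$ is a good triple.

\smallskip\noindent
\textbf{Case 2: It has length $5$.}
Let the cycle be $v_1\cdots v_5$, with indices modulo $5$, and let $w_i$ be the
third neighbor of $v_i$. As there is no shorter cycle, these ten vertices are
distinct. If $w_i$ were adjacent to $w_{i+2}$ for every $i$, then
$\{v_3,w_4,w_5\}$ would be an independent set of $G\setminus N[v_1]$ whose only
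neighbors there are $v_4,w_2,w_3$. But $G\setminus N[v_1]$ is expanding. So,
after rotating the indices, $w_1$ and $w_3$ are nonadjacent, and thus
$w_3\notin N[\{v_1,w_1\}]$.

Suppose that neither $v_1$ nor $w_1$ is avoidable. By Lemma~\ref{lem:edge}, every
minimum vertex cover omits $v_2$ and $v_5$, and hence contains $v_3$ and $v_4$.
Lemma~\ref{lem:edge} for the edge $v_3v_4$ now shows that $w_3$ is avoidable.
Therefore $(v_1,w_1,w_3)$ is a good triple.

\smallskip\noindent
\textbf{Case 3: It has length at least $6$.}
Take any edge $uv$. Then $S=S_{uv}$ is an independent set of four vertices, each
with two neighbors outside $\{u,v\}$. These eight neighbors are distinct, since a
coincidence would close a cycle of length $4$ or $5$. So $\sur(S)=10-4=6$. If
$G\setminus N[S]$ is expanding, we have (ii).

Otherwise Lemma~\ref{lem:nt} gives a vertex $x$ avoidable in $G\setminus N[S]$.
It lies outside $N[\{u,v\}]$, which is a subset of $N[S]$. If neither $u$ nor $v$
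is avoidable, then $[S,\emptyset]$ is safe by Lemma~\ref{lem:edge}, and $x$ is
avoidable in $G$ by Lemma~\ref{lem:branch}(b). Therefore $(u,v,x)$ is a good
triple.
\end{proof}

The last two rules correspond to the two outcomes.

\begin{brule}\label{b:triple}
If Lemma~\ref{lem:structure} returns a good triple $(u,v,x)$, branch into
$[x,\emptyset]$, $[u,x]$ and $[v,x]$.
\end{brule}

Some minimum vertex cover omits one of $u,v,x$. Either it omits $x$, or it
contains $x$ and omits $u$ or $v$, so one of the branches is safe. The graphs
$G\setminus N[x]$, $(G\setminus N[u])\setminus x$ and
$(G\setminus N[v])\setminus x$ are tight by~\eqref{eq:tight}. A single vertex has
surplus $2$, so Lemma~\ref{lem:branch}(c) gives the vector $(2,3,3)$.

\begin{brule}\label{b:edge}
If Lemma~\ref{lem:structure} returns an edge $uv$ as in (ii), branch into
$[u,\emptyset]$, $[v,\emptyset]$ and $[S_{uv},\emptyset]$.
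\end{brule}

One of the branches is safe by Lemma~\ref{lem:edge}. All three new graphs are
expanding, hence tight, and the vector is $(2,2,6)$.

\subsection{Analysis}

We have seen that some rule always applies, that every rule is correct and takes
polynomial time, and that preprocessing does not increase the measure. Every
recursive call has fewer vertices, so the recursion has depth at most $|V(G)|$.
It remains to count its leaves. Table~\ref{tab:drops} lists the branching
vectors.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
Rule & \B{b:block} & \B{b:degree} & \B{b:triple} & \B{b:edge}\\
\hline
Branching vector & $(2,2)$ & $(1,3)$ & $(2,3,3)$ & $(2,2,6)$\\
\hline
\end{tabular}
\caption{The drops in $m=2(k-vc^*(G))$.}
\label{tab:drops}
\end{table}

Let $F$ be a nondecreasing function on the integers such that $F(-6)=1$ and
\begin{equation}\label{eq:rec}
F(m-d_1)+\dots+F(m-d_p)\le F(m)
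\end{equation}
whenever a rule with vector $(d_1,\dots,d_p)$ in the table is used on an instance
of measure $m$. Then, for every integer $r\ge-6$, an instance of measure at most
$r$ produces at most $F(r)$ leaves. This follows by induction on the number of
vertices, since branching occurs only when $m\ge0$, and then every $m-d_i$ is at
least $-6$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \vclp\ that uses
$O^*(2.3146^{k-vc^*(G)})$ time and polynomial space.
\end{theorem}

\begin{proof}
Take $F(m)=t^{m+6}$ with $t=\sqrt{2.3146}$. The numbers $2t^{-2}$,
$t^{-1}+t^{-3}$ and $2t^{-2}+t^{-6}$ are all below $0.95$, which
gives~\eqref{eq:rec} for \B{b:block}, \B{b:degree} and \B{b:edge}. For
\B{b:triple} we need $t^{-2}+2t^{-3}\le1$, that is, $t^2(t^2-1)^2\ge4$. This
holds because $2.3146\cdot1.3146^2>4$. So for $m\ge0$ there are
$O(t^m)=O(2.3146^{k-vc^*(G)})$ leaves.
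\end{proof}

\section{Improved Analysis of the Algorithm}\label{sec:parity}

Only \B{b:triple} needs a base as large as $2.3146$. This rule is used only on
tight $3$-regular graphs. A $3$-regular graph has an even number of vertices, so
the measure $m=2k-|V(G)|$ is even whenever \B{b:triple} is used. We exploit this
by letting $F$ depend on the parity of $m$, a form of the amortization called a
``shift'' in~\cite{XN17}.

\begin{theorem}\label{thm:better}
The algorithm of Section~\ref{sec:algo} runs in time $O^*(2.2696^{k-vc^*(G)})$.
\end{theorem}

\begin{proof}
Let $c=2.2696$, so that $c^3\ge c^2+2c+2$. Define
\[
F(2j)=c^{j+3},\qquad F(2j+1)=(c+1)\,c^{j+2}.
\]
Then $F(-6)=1$, and $F$ is nondecreasing because $c\le c+1\le c^2$. Since
$F(m)=cF(m-2)$ for all $m$, inequality~\eqref{eq:rec} holds for \B{b:block} as
$2\le c$, and for \B{b:edge} as $2c^2+1\le c^3$. The remaining cases are
\B{b:degree} at odd measure, \B{b:degree} at even measure, and \B{b:triple} at
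even measure. In this order, they read
\begin{align*}
F(2j)+F(2j-2)&=(c+1)\,c^{j+2}=F(2j+1),\\
F(2j-1)+F(2j-3)&=(c^2+2c+1)\,c^{j}\le F(2j),\\
F(2j-2)+2F(2j-3)&=(c^2+2c+2)\,c^{j}\le F(2j).
\end{align*}
So for $m\ge0$ there are at most $F(m)=O(c^{m/2})$ leaves.
\end{proof}

\section{Applications}

A fractional cover puts weight at least $1$ on the two ends of each edge of a
matching. Hence $k-vc^*(G)$ is at most the parameter of \textsc{agvc}.
\textsc{Odd Cycle Transversal} asks whether deleting at most $\ell$ vertices can
make a graph bipartite, and \textsc{Almost $2$-SAT} asks whether deleting at most
$\ell$ clauses can make a $2$-CNF formula satisfiable. Both reduce in polynomial
time to \textsc{agvc} with the same parameter $\ell$; see~\cite{RRS}
and~\cite[Section~5]{LNRRS}. Theorem~\ref{thm:better} therefore has the following
consequence.

\begin{corollary}
\textsc{Above Guarantee Vertex Cover}, \textsc{Odd Cycle Transversal} and
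\textsc{Almost $2$-SAT} have deterministic algorithms running in time
$O^*(2.2696^\ell)$.
\end{corollary}

\section{Conclusion}

The $O^*(2.3146^{k-vc^*(G)})$ bound can be proved without following the
preprocessing rules from one branching step to the next. It is enough to apply
the Nemhauser--Trotter test to the graphs $G$, $G\setminus v$, $G\setminus N[v]$
and $G\setminus N[S_{uv}]$, and to branch around an edge when $G$ is $3$-regular.
Rule \B{b:triple} remains the bottleneck in Theorem~\ref{thm:better}. We leave
open whether a comparably short argument can reach the base $2.1479$ of rule
\B{b:degree}.

\end{document}
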